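\documentclass[preprint,12pt,a4paper]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Certified, nearly optimal diversity of low-energy states\\
of Ising and Potts models on king's graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor-network solver \texttt{SpinGlassPEPS.jl} searches heuristically
for mutually distant low-energy states of Potts models on king's graphs. We
give an algorithm for the same task with a guarantee on every instance. For an
extensive energy window, it returns $k$ states inside the window whose
smallest pairwise Hamming distance is within a factor $1-\delta$ of the
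optimum, together with an upper bound certifying this. The number $k$ may be
exponential in the number of sites $N$, and the running time is $O(kN)$ at
fixed accuracy and local dimension. We also show that the diversity of every
instance passes from exponential to bounded at a single distance, which can be
approximated in linear time. For models without couplings, the method improves
the known bi-criteria factor $1/2$ for diverse near-median strings of large
diameter to $1-\delta$, with no relaxation of the objective. A reduction from
satisfiability accounts for the exponential dependence of the cost on
accuracy. All results are analytical and asymptotic.
\end{abstract}

\end{frontmatter}

\section*{Summary of the result}

\begin{center}
\begin{tabular}{|l|p{9.6cm}|}
\hline
Instances & Any Potts model on a king's graph with $N$ sites and $q$ values
per site \\ \hline
Energy window & Width at least a fraction $a$ of the total interaction
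strength \\ \hline
Number of states & $2\le k\le\exp(c\,a^3\delta^5N)$, with $c=10^{-8}$ \\ \hline
Guarantee & All states in the window, and smallest distance at least
$1-\delta$ times the optimum, with high probability \\ \hline
Running time & $O(kN)+Nq^{O(\kappa/(a\delta))}$, where $\kappa=k$ if
$k\le2/\delta$ and $\kappa=1$ otherwise \\ \hline
Code and benchmarks & None \\ \hline
\end{tabular}
\end{center}

\section{Motivation and significance}

Ising solvers are compared by the energies they reach and by their
\emph{diversity}, the number of mutually distant low-energy states they
find~\cite{Mohseni}. The package \texttt{SpinGlassPEPS.jl} of
\'Smierzchalski et al.~\cite{source}, which builds on Ref.~\cite{Rams},
addresses both goals for Potts models on king's graphs. It relies on
approximate contractions and a truncated search, so its output has no
guarantee. Diversity is also its weak point. On large annealer graphs it finds
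a few distant states where Ising machines find thousands~\cite{Dziubyna}. Such
comparisons do not tell how far any of the solvers is from the optimum.

For a single state, rigorous methods exist. Exact ground states are
NP-hard~\cite{Barahona}, although exact tensor-network solvers now reach
thousands of spins~\cite{BBTN}. Approximation schemes based on Baker's
shifting technique~\cite{Baker} are known for planar and Chimera
graphs~\cite{BBT,Saket}.

Less is known about maximizing the smallest distance among $k$ solutions. In
an explicitly listed metric space, farthest-point insertion gives a factor
$1/2$, and a better factor is NP-hard~\cite{Ravi}. Polynomial-time results for
implicitly given solutions include $1/6$ for matroid bases and $1/2$ for
partition matroids~\cite{matroids}. Random assignments give diverse solutions
of constraint satisfaction problems at a constant-factor loss in the
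objective~\cite{CSP}. Two works are closest to ours.
\begin{itemize}
\item G\'alvez et al.~\cite{Galvez} give approximation schemes for diverse
independent sets and vertex covers in planar graphs. They maximize the
\emph{sum} of distances and relax the quality threshold, and the exponent of
$N$ in their running time grows with the accuracy. They report knowing no
approximation guarantee on the \emph{smallest} distance for an NP-hard
problem.
\item Chakraborty et al.~\cite{medians} treat the smallest distance for median
strings, which form a Potts model without couplings. When the diameter is
large, they obtain $1-\delta$ for exact medians. For a window of positive
width they obtain $1/2-\delta$ and double the window.
\end{itemize}

We obtain the factor $1-\delta$ for the smallest distance, with arbitrary
couplings, without enlarging the window, and in time linear in the size of the
output. To our knowledge, this is the first such scheme for an NP-hard model.

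\section{Algorithm description}

The king's graph consists of $N$ sites of a rectangular grid, with edges
$\mathcal F$ between horizontal, vertical and diagonal neighbors. As in
Ref.~\cite{source}, the energy is
\begin{equation}
E(x)=\sum_{\av{m,n}\in\mathcal F}E_{m,n}(x_m,x_n)+\sum_nE_n(x_n),
\label{eq:potts}
\end{equation}
with arbitrary real terms. Each $x_n$ is a word of $t$ letters from an
alphabet of at least two symbols, and $q$ is the number of such words. This
covers plain Potts variables ($t=1$) and clusters of $t$ Ising spins
($q=2^t$). The distance $d(x,y)\in[0,1]$ is the fraction of the $tN$ letters
at which $x$ and $y$ differ.

Let $E_0=\min_xE(x)$. The \emph{weight} of a term in Eq.~\eqref{eq:potts} is
its maximum minus its minimum, and $W>0$ is the sum of all weights. The
\emph{window} at threshold $\theta$ is the set $\{x:E(x)\le\theta\}$. The
\emph{separation} of a list of states is its smallest pairwise distance. We
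write $\Delta_k(\theta)$ for the largest separation of $k$ states in the
window. For $R>0$, the diversity $\mathcal D(\theta,R)$ is the largest number
of states in the window with pairwise distances at least $R$. Running times
count arithmetic operations and random draws.

\begin{theorem}\label{thm:main}
Let $a,\delta\in(0,1)$, $\theta\ge E_0+aW$ and $c=10^{-8}$, and suppose that
$2\le k\le\exp(c\,a^3\delta^5N)$. Put $\kappa=k$ if $k\le2/\delta$ and
$\kappa=1$ otherwise. There is an algorithm with running time
\[
O(kN)+Nq^{O(\kappa/(a\delta))}
\]
that deterministically computes a number $U\ge\Delta_k(\theta)$ and then draws
states $x^1,\dots,x^k$. With probability at least
$1-\exp(-2c\,a^3\delta^5N)\ge3/4$,
\[
E(x^i)\le\theta\ \text{ for all } i,\qquad
d(x^i,x^j)\ge(1-\delta)U\ \text{ for all } i\ne j.
\]
\end{theorem}

The second result identifies the distance that governs diversity. For a
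probability distribution $\mu$ on states, let $D(\mu)$ be the mean distance
between two independent samples. Define
\begin{equation}
R_*(\theta)=\max\{D(\mu):\av{E}_\mu\le\theta\}.
\label{eq:Rstar}
\end{equation}

\begin{theorem}\label{thm:threshold}
Let $a,\delta\in(0,1)$ and $\theta\ge E_0+aW$, and write $R_*=R_*(\theta)$.
\begin{enumerate}
\item[(i)] If $R>R_*$, then $\mathcal D(\theta,R)\le R/(R-R_*)$.
\item[(ii)] If $R\le(1-\delta)R_*$, then
$\mathcal D(\theta,R)\ge\lfloor\exp(c\,a^3\delta^5N)\rfloor$.
\item[(iii)] A number $V$ with $(1-\delta)V\le R_*\le V$ can be computed
deterministically in time $Nq^{O(1/(a\delta))}$.
\end{enumerate}
\end{theorem}

The algorithm cuts the lattice into blocks. It then finds a distribution that
maximizes the \emph{mean} distance under a bound on the \emph{mean} energy.
This distribution takes the place of the Boltzmann distribution of
Ref.~\cite{source}. Finally, it samples every block independently, which turns
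the two means into bounds valid for every state and every pair.

Several ingredients are established. The cut is that of
Refs.~\cite{Baker,BBT}. Concave relaxations of the mean distance appear in
Ref.~\cite{CEZ}, repulsion through local fields in Ref.~\cite{Batra}, dynamic
programming on tuples of solutions in Ref.~\cite{Baste}, and the separate
treatment of small and large $k$ in Ref.~\cite{Galvez}. Comparing random words
with Plotkin's bound~\cite{Plotkin} is classical in coding theory and is used
for exact medians in Ref.~\cite{medians}. Our contribution is to show that the
relaxation is nearly tight for the smallest distance under a hard energy
constraint, for both small and large $k$. The key step is
Lemma~\ref{lem:round}.

\subsection{Algorithm Architecture}

We begin with three elementary facts. Let $\phi(x)$ be the vector indexed by
pairs (letter position, symbol), equal to $(tN)^{-1/2}$ where $x$ has that
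symbol and to zero elsewhere. Then $\phi(x)\cdot\phi(y)=1-d(x,y)$, and
\begin{equation}
D(\mu)=1-\|p_\mu\|^2,\qquad p_\mu=\av{\phi}_\mu.
\label{eq:concave}
\end{equation}
In particular, $D$ is concave. Next, the uniform distribution on a list of $k$
states with separation $R$ has $D\ge(1-1/k)R$. This gives Plotkin's bound in
the form
\begin{equation}
\Delta_k(\theta)\le\frac{k}{k-1}R_*(\theta).
\label{eq:plotkin}
\end{equation}
Finally, the uniform distribution on all states has $D\ge1/2$ and mean energy
at most $E_0+W$. Mixing it, with weight $a$, with a ground state shows that
\begin{equation}
R_*(\theta)\ge a/2\qquad\text{whenever }\theta\ge E_0+aW.
\label{eq:floor}
\end{equation}

Throughout, $\eps=\delta/10$. The algorithm has three stages.

\paragraph{Stage 1: cutting the lattice}
A window is often specified relative to the unknown $E_0$. We therefore assume
only that we know a number $\hat\theta\in[\theta,\theta+\eps aW/2]$.

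\begin{lemma}\label{lem:cut}
Let $\theta\ge E_0+aW$ and $w=\lceil40/(a\delta)\rceil$. In time $Nq^{O(w)}$
one can partition the lattice into rectangular blocks $B$ with sides at most
$w$ and construct a function $G(x)=\sum_BG_B(x_B)$, with $\min G_B=0$ for
every $B$, such that for every distribution $\mu$
\begin{equation}
\av{E}_\mu\le\theta\ \Rightarrow\ \av{G}_\mu\le1,\qquad
\av{G}_\mu\le1-\eps\ \Rightarrow\ \av{E}_\mu\le\theta.
\label{eq:sandwich}
\end{equation}
Each $G_B$ has the form~\eqref{eq:potts} on its block.
\end{lemma}

\begin{proof}
For $r\in\{0,\dots,w-1\}$, cut after every row and every column whose index is
$r$ modulo $w$. An edge is cut for at most two values of $r$. For the best
$r$, the cut terms thus have total weight $C\le2W/w\le\eps aW/2$. Replace each
cut term by its minimum and call the resulting energy $H$. It is a constant
plus a sum over blocks, and $H\le E\le H+C$.

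We minimize $H$ exactly by dynamic programming. Visit the sites of a block row
by row, and keep the best partial configuration for each assignment of the
last $w+1$ sites. Earlier sites have no unvisited neighbors in the block. This
is the merging rule of Ref.~\cite{source} with no truncation. It takes
$O(Nq^{w+2})$ operations in total, and we call it a \emph{sweep}.

Let $H_0=\min H\le E_0$, $\sigma=\hat\theta-H_0\ge aW$, and
$G=(H-H_0)/\sigma$. If $\av{E}\le\theta$, then $\av{H}\le\hat\theta$, so
$\av{G}\le1$. If $\av{G}\le1-\eps$, then
$\av{E}\le\hat\theta-\eps\sigma+C\le\theta$.
\end{proof}

\paragraph{Stage 2: optimizing an ensemble}
This stage has two modes. In the \emph{independent mode}, an ensemble is a
distribution on states, and $D$ is as above. In the \emph{replica mode}, an
ensemble is a distribution on $k$-tuples of states. There, $D(\mu)$ denotes
the expected distance averaged over the $\binom k2$ pairs in the tuple, and
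$\av{G}_\mu$ is averaged over its $k$ members. In both modes $D$ is concave
with values in $[0,1]$, and $\av{G}$ is linear. Put
\[
A=\max\{D(\mu):\av{G}_\mu\le1\}.
\]
By Eq.~\eqref{eq:sandwich},
\begin{equation}
A\ge R_*(\theta)\ \text{ in both modes},\qquad
A\ge\Delta_k(\theta)\ \text{ in the replica mode}.
\label{eq:A}
\end{equation}
In the replica mode, the first inequality follows by taking $k$ independent
samples from a maximizer of Eq.~\eqref{eq:Rstar}, and the second by taking an
optimal tuple.

\begin{lemma}\label{lem:ensemble}
Given $0<r_0\le R_*(\theta)$, put $\zeta=\eps r_0/2$. In either mode one can
compute an ensemble $\mu$ with support of size $O(1/\zeta)$ and a number $V$
such that
\[
\av{G}_\mu\le1,\qquad V\ge A,\qquad D(\mu)\ge(1-\eps)V.
\]
This takes $O(\zeta^{-1}\log\zeta^{-1})$ sweeps, with $q$ values per site in
the independent mode and $q^k$ values per site in the replica mode.
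\end{lemma}

\begin{proof}
For $\lambda\ge0$ let $F(\mu)=D(\mu)-\lambda\av{G}_\mu$. We first find an
ensemble $\mu_\lambda$ with $F(\mu_\lambda)\ge\max F-\zeta$.

In the replica mode $F$ is linear, so it is maximized by a single tuple. Treat
the $k$ values at a site as one variable. The distances become on-site terms,
and one sweep finds the maximum exactly.

In the independent mode we use the Frank--Wolfe iteration~\cite{FW}. By
Eq.~\eqref{eq:concave}, for $0\le\tau\le1$,
\begin{align*}
F\big((1-\tau)\mu+\tau\nu\big)
&=F(\mu)+\tau K_\mu(\nu)-\tau^2\|p_\nu-p_\mu\|^2,\\
K_\mu(\nu)&=-2p_\mu\cdot(p_\nu-p_\mu)
-\lambda\big(\av{G}_\nu-\av{G}_\mu\big).
\end{align*}
Setting $\tau=1$ shows that $\max_\nu K_\mu(\nu)\ge\max F-F(\mu)$. The
function $K_\mu$ is affine, so it is maximized by the point mass at a
minimizer of
\[
\lambda G(x)+2p_\mu\cdot\phi(x).
\]
The second summand consists of on-site terms, so one sweep finds this
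minimizer. Start from any point mass, and at step $j=0,1,\dots$ mix in the
minimizer with $\tau_j=2/(j+2)$. The vectors $p$ are nonnegative with norm at
most one, so $\|p_\nu-p_\mu\|^2\le2$. The gap $e_j=\max F-F$ after $j$ steps
therefore obeys
\[
e_{j+1}\le(1-\tau_j)e_j+2\tau_j^2.
\]
We have $e_1\le2\le8/3$. Moreover, $e_j\le8/(j+2)$ implies
$e_{j+1}\le8(j+1)/(j+2)^2\le8/(j+3)$. Hence $\lceil8/\zeta\rceil$ steps
suffice.

It remains to choose $\lambda$. Write $g_\lambda=\av{G}_{\mu_\lambda}$.
Comparing $\mu_\lambda$ with an ensemble attaining $A$ gives
\begin{equation}
A\le D(\mu_\lambda)+\lambda(1-g_\lambda)+\zeta.
\label{eq:dual}
\end{equation}
If $g_0\le1$, take $\mu=\mu_0$, for which $A\le D(\mu)+\zeta$.

Suppose that $g_0>1$. Since $\min G=0$, we always have $\max F\ge0$. At
$\lambda=2$ this yields $g_2\le(1+\zeta)/2\le1$. Bisection of $[0,2]$, which
needs no monotonicity, gives $\lambda_-<\lambda_+\le\lambda_-+\zeta$ with
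$g_->1\ge g_+$. Let $\mu=\alpha_-\mu_-+\alpha_+\mu_+$ be the mixture of the
two ensembles that has $\av{G}_\mu=1$. Averaging Eq.~\eqref{eq:dual} with
weights $\alpha_\pm$ and using concavity, we get
\[
A\le D(\mu)+(\lambda_+-\lambda_-)\,\alpha_+(1-g_+)+\zeta\le D(\mu)+2\zeta.
\]

In both cases set $V=D(\mu)+2\zeta$. Then $V\ge A\ge r_0$, and
$D(\mu)=V-\eps r_0\ge(1-\eps)V$.
\end{proof}

\paragraph{Stage 3: recombining blocks}
The states in the support of $\mu$ may be few and may lie outside the window.
We use only their pieces. Let $S$ bound the number of sites in a block, let
$x^\circ$ minimize $G$, and put $\omega=2S/(\eps NV)$. The following steps are
performed independently for every block $B$.
\begin{enumerate}
\item In the independent mode, each output $x^i$ draws its own state from
$\mu$ and copies it on $B$. In the replica mode, draw one tuple from $\mu$ and
a uniformly random permutation $\pi$, and let $x^i$ copy member $\pi(i)$ on
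$B$.
\item For each $i$ with $G_B(x^i_B)>\omega$, replace $x^i_B$ by $x^\circ_B$.
\item With probability $2\eps$, replace $x^i_B$ by $x^\circ_B$ for all $i$.
\end{enumerate}
The permutation gives all pairs the same expected distance. Step~2 removes
rare, expensive excitations, which would spoil concentration when the
couplings are very uneven. Step~3 leaves room for the remaining fluctuations.

\begin{lemma}\label{lem:round}
Let $G$ satisfy Eq.~\eqref{eq:sandwich}, and let $\mu$ and $V$ be as in
Lemma~\ref{lem:ensemble}. Except with probability at most
\begin{equation}
k^2\exp\Big(-\frac{\delta^3NV}{4000\,S}\Big),
\label{eq:failure}
\end{equation}
all $k$ outputs lie in the window and their separation is at least
$(1-\delta/2)V$.
\end{lemma}

\begin{proof}
Fix $i\ne j$. Both $G$ and $d$ are sums over blocks. After step~1 we thus
have, in either mode,
\[
\mathbb E\,G(x^i)=\av{G}_\mu\le1,\qquad
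\mathbb E\,d(x^i,x^j)=D(\mu)\ge(1-\eps)V.
\]
Since $G_B\ge0$, Markov's inequality shows that step~2 changes at most
$1/\omega$ blocks of each output in expectation. One change alters a distance
by at most $S/N$. The expected distance therefore drops by at most
$2S/(N\omega)=\eps V$, while $G$ does not increase. Step~3 multiplies both
expectations by $1-2\eps$. At the end,
\[
\mathbb E\,G(x^i)\le1-2\eps,\qquad
\mathbb E\,d(x^i,x^j)\ge(1-4\eps)V.
\]

We use the Bernstein and Chernoff inequalities~\cite{BLM}. If $Z$ is a sum of
independent variables with values in $[0,h]$ and $\bar Z=\mathbb EZ$, then
\[
\Pr[Z\ge\bar Z+\eps]\le e^{-\eps^2/[2h(\bar Z+\eps/3)]},\qquad
\Pr[Z\le(1-\eps)\bar Z]\le e^{-\eps^2\bar Z/(2h)}.
\]
Apply the first to $G(x^i)$ with $h=\omega$, and the second to $d(x^i,x^j)$
with $h=S/N$. Since $\eps<1/10$, we obtain
\begin{align*}
\Pr[G(x^i)>1-\eps]&\le e^{-\eps^2/(2\omega)}=e^{-\eps^3NV/(4S)},\\
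\Pr[d(x^i,x^j)<(1-5\eps)V]&\le e^{-\eps^2(1-4\eps)NV/(2S)}
\le e^{-\eps^3NV/(4S)}.
\end{align*}
There are $k+\binom k2\le k^2$ such events. By Eq.~\eqref{eq:sandwich} for a
point mass, $G(x^i)\le1-\eps$ implies $E(x^i)\le\theta$. Substituting
$\eps=\delta/10$ completes the proof.
\end{proof}

\subsection{Algorithm Functionalities}

The three stages provide the states, their certificate, and the threshold
distance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the stages with $S=w^2$ and $r_0=a/2$, as allowed by
Eq.~\eqref{eq:floor}. If $k\le2/\delta$, use the replica mode and put $U=V$.
Otherwise use the independent mode and put $U=Vk/(k-1)$. By
Eqs.~\eqref{eq:plotkin} and~\eqref{eq:A}, $U\ge\Delta_k(\theta)$. In both
cases $V\ge(1-\delta/2)U$, so the separation in Lemma~\ref{lem:round} is at
least $(1-\delta)U$.

Since $V\ge a/2$ and $w\le41/(a\delta)$,
\begin{equation}
\frac{\delta^3NV}{4000\,S}\ge\frac{a^3\delta^5N}{8000\cdot41^2}
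\ge4c\,a^3\delta^5N.
\label{eq:exponent}
\end{equation}
The failure probability~\eqref{eq:failure} is thus at most
$\exp(-2c\,a^3\delta^5N)\le k^{-2}$.

Stages~1 and~2 use a number of sweeps polynomial in $1/(a\delta)$, each of
cost $Nq^{O(\kappa w)}$. Stage~3 takes $O(kN)$ operations once an alias table
for sampling from $\mu$ has been prepared.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(i) If $k\ge2$ states in the window have separation at least $R$, then
Eq.~\eqref{eq:plotkin} gives $k(R-R_*)\le R$. For $k=1$ this is trivial.

(ii) Let $k=\lfloor\exp(c\,a^3\delta^5N)\rfloor$. We may assume $k\ge2$. Use
the independent mode, whatever the size of $k$. By Lemma~\ref{lem:round} and
Eq.~\eqref{eq:exponent}, with positive probability the outputs lie in the
window and have separation at least $(1-\delta/2)R_*$.

(iii) Take $V\ge R_*$ from the independent mode. Mixing $\mu$ with the point
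mass at $x^\circ$, taken with weight $\eps$, gives $\av{G}\le1-\eps$ and hence
$\av{E}\le\theta$. By concavity,
$R_*\ge(1-\eps)D(\mu)\ge(1-\eps)^2V\ge(1-\delta)V$.
\end{proof}

Stage~1 also returns a ground-state candidate with the error bound known from
shifting schemes~\cite{BBT},
\begin{equation}
H_0\le E_0\le E(x^\circ)\le H_0+C.
\label{eq:ground}
\end{equation}

An upper bound on diversity is available at any lattice size, with no cut. For
any vector $p$ we have $-\|p_\mu\|^2\le\|p\|^2-2p\cdot p_\mu$. Hence, for any
$\lambda\ge0$,
\begin{equation}
R_*(\theta)\le1+\|p\|^2+\lambda\theta
-\min_x\big[\lambda E(x)+2p\cdot\phi(x)\big].
\label{eq:certificate}
\end{equation}
The minimum is a ground-state problem on the same graph with modified local
fields. By Theorem~\ref{thm:threshold}(i), a certified lower bound on it
limits the diversity attainable by every solver, classical or quantum.

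\section{Illustrative Examples}

We apply the results to the Ising benchmarks of Ref.~\cite{source} and to
median strings. A third example explains the dependence of the cost on $a$,
$\delta$ and $k$.

\subsection{Ising model on a king's graph}

Let $E(s)=\sum J_{ij}s_is_j+\sum h_is_i$ with $s_i=\pm1$, not identically
zero. Suppose that each site holds $t$ spins and each spin has at most
$\Gamma$ neighbors. The benchmarks of Ref.~\cite{source} use windows of the
form $\theta=E_0+2a_r|E_0|$, with the best known energy in place of $E_0$.

\begin{corollary}\label{cor:ising}
For $0<a_r\le1/2$, Theorems~\ref{thm:main} and~\ref{thm:threshold} hold for
this window with $a=a_r/(2\Gamma+2)$. The algorithm does not need to know
$E_0$.
\end{corollary}

\begin{proof}
By Vizing's theorem the couplings split into $\Gamma+1$ matchings. One of them
carries at least a fraction $1/(\Gamma+1)$ of $\sum|J_{ij}|$. Independently
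put each of its pairs in one of its two optimal configurations at random, and
choose all other spins uniformly. Every other term has mean zero, so
$E_0\le-\sum|J_{ij}|/(\Gamma+1)$.

Similarly, the spins split into $\Gamma+1$ independent sets. Set the spins of
the best set so as to minimize their field terms, and choose the rest
uniformly. This gives $E_0\le-\sum|h_i|/(\Gamma+1)$. Therefore
\[
W\le2\sum|J_{ij}|+2\sum|h_i|\le4(\Gamma+1)|E_0|,
\]
and $\theta-E_0\ge aW$. Finally, $\theta=(1-2a_r)E_0$, and the minimizer
$x^\circ$ of $H$ is found without using $\theta$. By Eq.~\eqref{eq:ground},
$\hat\theta=(1-2a_r)E(x^\circ)$ lies in $[\theta,\theta+\eps aW/2]$.
\end{proof}

For spins, $D\le1/2$ always. In zero field, an equal mixture of a ground state
and its global flip attains this value, so $R_*=1/2$. The criterion of a
quarter of the spins, used in Ref.~\cite{Dziubyna}, then lies in the
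exponential regime. The criterion of half of the spins, used in
Ref.~\cite{source}, lies exactly at the threshold. If fields lower $R_*$ below
$1/2$, the latter admits at most $1/(1-2R_*)$ states.

A ferromagnet shows that the gain over the factor $1/2$ is not only a matter
of analysis. Let each unequal pair of neighbors cost $J\ge0$, let each down
spin cost $h>0$, and take $t=1$ and $\theta=\rho hN$ with $0<\rho\le1/2$. In
an admissible distribution, the probabilities $\rho_i$ of spin $i$ being down
have average at most $\rho$. Thus
\[
D=\frac1N\sum_i2\rho_i(1-\rho_i)\le2\rho(1-\rho).
\]
A mixture of the two uniform states attains this, so $R_*=2\rho(1-\rho)$. For
large $N$, our algorithm reaches separation at least $(1-\delta)R_*$. In
contrast, every state in the window is within distance $\rho$ of the ground
state. Any list containing the ground state, including one built from it by
exact farthest-point insertion, loses a factor approaching two as $\rho\to0$.

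\subsubsection{Large unit cells}

The Chimera, Pegasus and Zephyr graphs map to king's graphs with $t=8$, $24$
and $16$~\cite{source}. Their degrees are at most $\Gamma=6$, $15$ and $20$,
so Corollary~\ref{cor:ising} covers all three. If some cells are incomplete,
we normalize $d$ and $\phi$ by the actual number of spins. The proof of
Lemma~\ref{lem:round} uses only that a block holds at most a fraction $S/N$ of
the letters. It therefore remains valid with $N$ replaced by the number of
spins divided by $t$, in $\omega$, in the failure probability and in the range
of $k$.

\subsection{Potts model without couplings: median strings}

Given a set of strings of length $N$, let $E(x)$ be the sum of the
unnormalized Hamming distances from $x$ to them. This is Eq.~\eqref{eq:potts}
with $t=1$ and on-site terms only. For $\xi>0$, the $(1+\xi)$-approximate
medians form the window at $\theta=(1+\xi)E_0$. Let $D^*=N\Delta_2(\theta)$ be
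its diameter.

For $D^*=\Omega(\delta^{-2}\log k)$, Ref.~\cite{medians} finds $k$ strings
that are $(1+2\xi)$-approximate medians and have separation
$(1/2-\delta)\Delta_k(\theta)$. It asks for an approximation that does not
relax the objective. The following answers that question when the diameter is
large, with no assumption on the width of the window.

\begin{corollary}
Fix $\delta\in(0,1)$. If $k\ge2$ and $D^*\ge32000\,\delta^{-3}\ln k$, a
polynomial-time algorithm finds, with probability at least $1-k^{-2}$, a list
of $k$ strings that are $(1+\xi)$-approximate medians and have separation at
least $(1-\delta)\Delta_k(\theta)$.
\end{corollary}

\begin{proof}
If $E_0=0$, the window is a single string and $D^*=0$. Hence $\theta>E_0$. Use
single sites as blocks, so that $S=1$, and let $G=(E-E_0)/(\theta-E_0)$. This
satisfies Eq.~\eqref{eq:sandwich}. By Eq.~\eqref{eq:plotkin} with two states,
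$R_*\ge D^*/(2N)$. We may therefore take $r_0=1/(2N)$ in
Lemma~\ref{lem:ensemble}, and $NV\ge D^*/2$. Choose the mode and $U$ as in
Theorem~\ref{thm:main}. The failure probability~\eqref{eq:failure} is at most
$k^2\exp(-\delta^3D^*/8000)\le k^{-2}$. There are polynomially many sweeps,
and each examines at most $q^{2/\delta}$ values at each site separately.
\end{proof}

\subsection{Potts model encoding satisfiability}

Fix $\gamma>0$ and an integer $b$. Consider formulas with $m$ clauses of three
literals in which every variable occurs at most $b$ times. The \emph{gap
problem} is to distinguish satisfiable formulas from those in which every
assignment violates at least $\gamma m$ clauses. It is NP-hard for $b=5$ and
some $\gamma>0$~\cite{Feige}.

Reductions that route a formula along the rows and columns of a grid are known
for single solutions~\cite{Marx,shifting}. Here we spread the formula over $k$
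states, which interact only through their distances. This multiplies the size
of the encoded formula by $k$.

\begin{theorem}\label{thm:hard}
There are constants $k_0,c_1,c_2>0$, depending only on $\gamma$ and $b$, with
the following property. Let $k\ge k_0$ be a power of two, $0<a\le1/5$ and
$0<\delta\le c_1/k$. An instance of the gap problem with
\[
k\le m\le c_2\,\frac{k}{a\delta}
\]
can be converted, in time polynomial in $k/(a\delta)$, into a Potts instance
with $t=1$ and $q=6k$ that satisfies the hypotheses of Theorem~\ref{thm:main}.
Any $k$ states in its window with separation at least
$(1-\delta)\Delta_k(\theta)$ decide the gap problem.
\end{theorem}

\begin{proof}
\emph{Conflicts.} A \emph{selection} picks one of the three literal
occurrences in each clause. A \emph{conflict} is a pair of complementary
occurrences in different clauses, and it is \emph{active} if both are picked.
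A clause takes part in at most $g=3b$ conflicts. A satisfiable formula has a
selection with no active conflict. In the other case, every selection has at
least $\gamma m$ active conflicts. Indeed, after deleting one clause from each
active conflict, the remaining picks can all be made true.

\emph{Layers.} Put $k_0=2g$ and $\ell=\lceil2m/k\rceil\le3m/k$. Distribute the
clauses among $k$ layers, with at most $\ell$ clauses per layer and no
conflict inside a layer. A greedy placement succeeds, because fewer than $k/2$
layers are full and at most $g\le k/2$ contain a conflicting clause.

Let $L=2g\ell$, so that $kL\le6gm$. Give the clauses of each layer distinct
columns in $\{1,\dots,L\}$. A layer takes part in at most $L/2$ conflicts, so
each conflict shares a layer with fewer than $L$ others. We can thus greedily
give each conflict a row in $\{1,\dots,L\}$ so that each layer has at most one
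conflict per row. For each layer, at least $L/2$ rows are \emph{idle}, meaning
that they hold no conflict of that layer.

\emph{Tiles.} The $q=6k$ symbols are triples (layer, pick, flag) in
$\{1,\dots,k\}\times\{1,2,3\}\times\{0,1\}$. Call $(l,1,0)$ the \emph{private}
symbol of layer $l$. Call $(\min\{l,l'\},1,1)$ the \emph{shared} symbol of a
conflict between layers $l$ and $l'$. Different conflicts in one row have
different shared symbols.

A tile is an $L\times L$ array of cells, each with $2\times2$ sites. The top
left site of a cell is its \emph{main} site, and the bottom right one is its
\emph{test} site. Suppose that the main site of the cell in row $r$ and column
$j$ has layer $l$. The cell owns the following terms, at most six in number,
each of which costs one when violated.
\begin{itemize}
\item The top right site equals the main site, and so does the bottom left
site.
\item The top right site has the same layer and flag as the main site of the
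next cell in the row. The bottom left site has the same layer and pick as the
main site of the next cell in the column.
\item If layer $l$ has a conflict in row $r$ involving its clause in column
$j$, then the main site has flag $1$ exactly when its pick is the occurrence
in that conflict.
\item If layer $l$ has a conflict in row $r$ and the main site has flag $1$,
the test site shows the shared symbol of that conflict. Otherwise it shows the
private symbol of $l$.
\end{itemize}
Every term lives on a site or an edge of the king's graph. For any selection
and any layer $l$, there is a tile configuration of zero energy in which all
non-test sites have layer $l$. Its columns carry the picks of that layer, and
a row has flag $1$ exactly when the layer has a conflict there and picks its
own occurrence in it.

\emph{The instance.} Place $T$ uncoupled tiles side by side, giving $M=4L^2T$
sites. Append $M$ uncoupled padding sites, so that $N=2M$. At a padding site
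one \emph{default} symbol costs zero, and every other symbol costs $u=5a\le1$.
Set $\theta=uM/2$. Then $E_0=0$ and $W\le3M/2+uM\le5M/2$, so
$\theta\ge E_0+aW$. Choose $T$ to be a multiple of $k-1$ with
$k\le\exp(c\,a^3\delta^5N)$. A value polynomial in $k/(a\delta)$ suffices.
Write $f=(k-2)/(4(k-1))$.

\emph{Satisfiable formulas.} Take a selection with no active conflict, and let
state $l$ use its zero-energy configuration of layer $l$ in every tile. Any
two of these states differ at all tile sites.

Identify the $k$ states with the points of a vector space over $\mathbb F_2$.
Divide the padding sites equally among its $2(k-1)$ nonconstant affine
functions $\psi$. State $l$ shows the default symbol where $\psi(l)=0$, and
otherwise a nondefault symbol of its own. Every state then has energy exactly
$\theta$. Two distinct points are common zeros of $k/2-1$ of the functions, so
two states agree at $fM$ sites. Hence
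\begin{equation}
\Delta_k(\theta)\ge1-f/2.
\label{eq:yes}
\end{equation}

\emph{Unsatisfiable formulas: one tile.} Now suppose that every selection has
at least $\gamma m$ active conflicts. Take any $k$ states in the window and
fix a tile. Let $v$ be the number of violated terms in it, summed over the
states. Let $s$ be the number of agreements at its test sites, summed over
pairs of states. We claim that
\begin{equation}
\gamma m\le(g+5)v+3s/L.
\label{eq:tile}
\end{equation}

In a given state, call a row or column \emph{clean} if none of its cells owns
a violated term. The main sites of a clean row share their layer and flag, and
those of a clean column share their layer and pick. Call a state \emph{good}
if it violates at most $L/8$ terms of the tile. At most $8v/L$ states are not
good. A good state has clean rows and clean columns. Since they cross, they
all carry one layer, which we call the label of the state.

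For each label that occurs, choose one good state as its representative. Two
good states with the same label have at least $L/2-L/4$ rows that are idle for
that label and clean in both. They therefore agree on at least $L^2/4$ test
sites. It follows that at most $4s/L^2$ good states are not representatives.
As there are $k$ states and $k$ layers, at most $8v/L+4s/L^2$ layers have no
representative.

Form a selection by reading picks from the clean columns of the
representatives, and complete it arbitrarily. Discard its active conflicts
that involve
\begin{itemize}
\item a layer with no representative (at most $4v+2s/L$ conflicts, since a
layer has at most $L/2$);
\item a clause whose column is not clean in its representative (at most $gv$);
\item a row that is not clean in one of the two representatives (at most $v$).
\end{itemize}
For each remaining active conflict, both representatives have flag $1$ along
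its row, so they agree on all $L$ test sites of that row. Different conflicts
give different agreements. At most $s/L$ conflicts remain, which proves
Eq.~\eqref{eq:tile}.

\emph{Unsatisfiable formulas: the whole lattice.} Let $y$ be the total energy
of the tiles, averaged over the states. Let $z$ be the number of agreeing tile
sites, averaged over pairs. Summing Eq.~\eqref{eq:tile} over the tiles gives
\[
\gamma mT\le(g+5)ky+\frac{3k^2z}{2L}.
\]
Since $mT\ge kM/(24gL)$, we get
\begin{equation}
Ly+kz\ge\gamma'M,\qquad\gamma'=\frac{\gamma}{24g(g+5)}.
\label{eq:tradeoff}
\end{equation}

If $n$ states show the default symbol at a padding site, the fraction of pairs
that agree there is at least
\[
\frac{n(n-1)}{k(k-1)}
=f+\Big(\frac nk-\frac12\Big)+\frac{(n-k/2)^2}{k(k-1)}
\ge f+\Big(\frac nk-\frac12\Big).
\]
The mean energy is $y+u\sum(1-n/k)\le uM/2$, where the sum runs over padding
sites. Hence $\sum(n/k-1/2)\ge y/u$. An average pair of states therefore
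agrees on at least $fM+y/u+z$ sites in total.

Choose $c_1=\gamma'/4$ and $c_2=\gamma'/(120g)$. Then $k\le\gamma'/(4\delta)$
and $uL\le30agm/k\le\gamma'/(4\delta)$. By Eq.~\eqref{eq:tradeoff},
\[
\frac yu+z\ge\frac{Ly+kz}{\max\{uL,k\}}\ge4\delta M.
\]
Thus $\Delta_k(\theta)\le1-f/2-2\delta$. For a satisfiable formula,
Eq.~\eqref{eq:yes} gives $(1-\delta)\Delta_k(\theta)\ge1-f/2-\delta$. The
separation of the returned states distinguishes the two cases.
\end{proof}

Taking $k$ and one of $a,\delta$ constant shows that, unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, the cost in Theorem~\ref{thm:main} cannot
be made polynomial in $1/a$ or in $1/\delta$. More precisely, a running time
of $2^{o(k/(a\delta))}\,\mathrm{poly}(N)$ in the range of
Theorem~\ref{thm:hard} would solve the gap problem in randomized time
$2^{o(m)}$. Our exponent in that range is $O(k\log k/(a\delta))$. The
randomized Gap Exponential Time Hypothesis~\cite{Dinur,MR} would thus make it
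optimal up to the factor $\log k$. Refutations of the underlying Exponential
Time Hypothesis have recently been claimed, as discussed in
Ref.~\cite{Bartlmae}. We therefore assert only the reduction, which is
unconditional.

\section{Impact and Conclusion}

For the class of models handled by \texttt{SpinGlassPEPS.jl}, a nearly optimal
list of distant low-energy states can be generated and certified in time
linear in its size. In an extensive window, one computable distance $R_*$
separates exponential from bounded diversity. Diversity benchmarks can thus be
referred to a property of the instance instead of to the best competing
solver. At fixed accuracy and in the stated range of $k$, no quantum or
classical annealer can produce such a list with better scaling in $N$ and $k$,
since the output alone has size $kN$.

The guarantees are asymptotic. The constants are large, the algorithm has not
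been implemented, and we claim no speedup on the instances with $2500$ and
$5000$ spins studied in Ref.~\cite{source}. At those sizes, the directly
usable part of this work is the bound~\eqref{eq:certificate}. The scheme is
not efficient for coupled models in windows of vanishing relative width. It
also does not cover $k$ beyond the stated exponential range, where the task
includes the construction of nearly optimal error-correcting codes of any
given rate. A natural next step is to replace the exact sweeps by approximate
tensor-network contractions and to test how much of the diversity survives.

\end{document}
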